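\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}

\title{A complete and uniform expansion of the temperature\\ generated by plasmonic nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand to all orders the temperature generated by a small illuminated particle, or cluster of particles, in dimensions two and three. The remainder is estimated in the maximum norm on the whole space, and optimal truncation makes it exponentially small. The estimate involves the optical field only through the absorbed power. It is uniform in the shape, number and spacing of the particles, and in arbitrarily large thermal conductivities. In dimension two it is sharp at every order. Its first term corrects the surface temperature formula of Ammari, Romero and Ruiz, with a remainder which does not blow up at the plasmonic resonances.
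\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35C20, 35K10, 35B40.}

\noindent{\footnotesize Key words: plasmonic nanoparticle, heat generation, small volume expansion, high contrast, close-to-touching particles.}

\section{Introduction}

This paper is concerned with the temperature inside, on and around a nanoparticle heated by light. A metallic particle absorbs strongly near its plasmonic resonances, and photothermal therapy uses it as a localized source of heat. The size $\delta$ of the particle is not the only small parameter in this problem. The frequency is close to a resonance, the host conducts heat far less than the metal, and the particles of a cluster may almost touch. One would like an asymptotic formula which is uniform in all of these.

Ammari, Romero and Ruiz \cite[Theorem 2.2]{ARR} proposed a formula for the temperature on the boundary of a two-dimensional particle of class $\mathcal C^{1,\alpha}$. Its stated remainder is $O(\delta^4\log\delta)$ divided by the squared distance to the resonances. Mukherjee and Sini \cite{MS1} observed that the derivation inverts a Laplace transform which has been approximated only at low frequencies. By time-domain methods they obtained the leading, point-source, term outside a $\mathcal C^2$ particle with conductivity of order $\delta^{-2}$, in two \cite{MS1} and three \cite{MS2} dimensions. Cao, Mukherjee and Sini \cite{CMS} gave a point-source approximation away from many well-separated particles, which is used for control in \cite{MRS}.

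After rescaling, the problem becomes one of large-time asymptotics. For a \emph{fixed} operator, expansions in powers and logarithms are known for heat kernels with regular coefficients \cite{Murata,Sher} and for resolvents \cite{KV,CD}, and the circular cylinder is classical \cite[Chapter XIII]{CJ}. The form of our series and the use of a contour integral come from this theory. The constants in the general results depend on the operator, and so they do not cover a contrast, a geometry or a source which degenerates with $\delta$.

In this paper we construct all the terms of the expansion from static conductivity problems. We prove a remainder estimate on the whole space whose constant depends only on lower bounds for the thermal coefficients. The particles may form any measurable set, and the heat source enters only through its integral. In dimension two we compute the leading part of every remainder, which shows that the estimate is sharp. We also show that the formula of \cite{ARR} is in general wrong by a term of order $\delta^2$, and we give a formula which does have a remainder $O(\delta^4\log\delta)$, uniformly through the resonances. Uniformity in the conductivity was established for static small volume formulas by Nguyen and Vogelius \cite{NV}. We obtain it here by the truncation and duality methods of Stampacchia \cite{St}.

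Section \ref{sec-setting} contains the model and the main results. In section \ref{sec-prelim} we prove uniform estimates for the static problem. In section \ref{sec-heat} we prove the theorems and apply them to resonant and to close-to-touching particles. Appendix \ref{app} collects estimates for the free-space potentials.

\section{Setting of the problem and main results}\label{sec-setting}

Let $d\in\{2,3\}$ and let the particles occupy a measurable subset $D$ of the ball $\{|x-z|<\delta\}$ of $\R^d$. The thermal conductivity $\gamma$ and the volumetric heat capacity $c$ (the product $\rho C$ of \cite{ARR}) are bounded measurable functions, equal to positive constants $\gamma_m$ and $c_m$ outside $D$. We fix $\kappa\in(0,1]$ and $M\ge1$ such that
\begin{equation}\label{hyp}
\gamma\ge\kappa\gamma_m,\qquad \kappa c_m\le c\le Mc_m .
\end{equation}
No estimate below depends on an upper bound for $\gamma$. The temperature elevation $\tau$ is the finite energy solution of
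\begin{equation}\label{heat}
c\,\p_t\tau-\nabla\cdot\gamma\nabla\tau=g\quad\mbox{in }\R^d\times(0,\infty),\qquad \tau(\cdot,0)=0 .
\end{equation}
The transmission conditions are contained in the weak formulation. The source $g\in L^2(\R^d)$ is nonnegative and vanishes outside $D$, and $Q:=\int_Dg$ is the absorbed power.

Put $b_m:=c_m/\gamma_m$ and
\[
y=\frac{x-z}{\delta},\quad \theta=\frac{t}{b_m\delta^2},\quad a(y)=\frac{\gamma(x)}{\gamma_m},\quad \vr(y)=\frac{c(x)}{c_m},\quad f(y)=\delta^dg(x).
\]
Then $\int f=Q$, and $U(y,\theta):=\gamma_m\delta^{d-2}\tau(x,t)$ solves
\begin{equation}\label{scaled}
\vr\,\p_\theta U-\nabla\cdot a\nabla U=f,\qquad U(\cdot,0)=0 .
\end{equation}
We write $\Omega_r=\{|y|<r\}$ and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. A kernel and the operator of convolution with it are denoted by the same letter.

For $s\in\mathbb C\setminus(-\infty,0]$, the decaying fundamental solution $G_s$ of $s-\Delta$ is $\frac1{2\pi}K_0(\sqrt s|y|)$ if $d=2$ and $e^{-\sqrt s|y|}/(4\pi|y|)$ if $d=3$. In both cases
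\begin{equation}\label{Gs}
G_s=\sum_{j\ge0}s^j\big(\ell(s)A_j+B_j\big),
\end{equation}
where, with $\gamma_e$ the Euler constant,
\begin{align*}
&\ell(s)=-\frac{\log(s/4)+2\gamma_e}{4\pi},&&A_j=\frac{|y|^{2j}}{4^j(j!)^2},&&B_j=\frac{A_j}{2\pi}\Big(\sum_{i=1}^j\frac1i-\log|y|\Big)&&(d=2),\\
&\ell(s)=-\frac{\sqrt s}{4\pi},&&A_j=\frac{|y|^{2j}}{(2j+1)!},&&B_j=\frac{|y|^{2j-1}}{4\pi(2j)!}&&(d=3).
\end{align*}
In particular $A_0=1$, and $G_0:=B_0$ is the fundamental solution of $-\Delta$.

For $\phi\in H^1(\Omega_1)$, the Lax--Milgram lemma gives $v\in H^1_{loc}(\R^d)$ with $\nabla v\in L^2$, unique up to a constant, such that
\begin{equation}\label{static}
\int a\nabla v\cdot\nabla\psi=-\int_{\Omega_1}(a-1)\nabla\phi\cdot\nabla\psi\qquad\mbox{whenever }\nabla\psi\in L^2(\R^d).
\end{equation}
We define
\begin{equation}\label{TJ}
T\phi:=-\Delta v=\nabla\cdot\big((a-1)\nabla(\phi+v)\big),\qquad JF:=F+TG_0F\quad\mbox{for }F\in L^2(\Omega_1),
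\end{equation}
and, for $j\ge1$,
\[
P_j:=TA_j-J(\vr-1)A_{j-1},\qquad R_j:=TB_j-J(\vr-1)B_{j-1}.
\]
The \emph{equivalent sources} $h_{jk}$, $0\le k\le j$, are the time-independent distributions given by
\begin{equation}\label{rec}
h_{00}=Jf,\qquad h_{jk}=\sum_{i=1}^j\big(P_ih_{j-i,k-1}+R_ih_{j-i,k}\big)\quad(j\ge1),
\end{equation}
where $h_{jk}=0$ if $k<0$ or $k>j$.

Let $\Sigma=\{s\ne0:|\arg s|\le3\pi/4\}$. Let $\Gamma$ be the boundary of $\Sigma\cap\{|s|>r\}$, run from the lower ray to the upper one; the radius $r>0$ is arbitrary. Set
\begin{equation}\label{Phi}
\Phi_{jk}(y,\theta):=\frac1{2\pi i}\int_\Gamma e^{s\theta}s^j\ell(s)^kG_s(y)\frac{ds}{s}.
\end{equation}
These kernels depend only on $d$. For instance, $\Phi_{10}$ is the free heat kernel and $\Phi_{00}$ is its integral over $(0,\theta)$. The approximation of order $n$ is
\begin{equation}\label{taun}
\tau_n(x,t):=\frac{U_n(y,\theta)}{\gamma_m\delta^{d-2}},\qquad U_n(\cdot,\theta):=\sum_{0\le k\le j<n}\Phi_{jk}(\cdot,\theta)*h_{jk}.
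\end{equation}
Finally, let $\beta=(d-2)/2$ and
\[
L(r)=1+|\log r|\quad(d=2),\qquad L(r)=1+\sqrt r\quad(d=3),\qquad \varpi(r)=rL(r).
\]
The function $\varpi$ is increasing, $|\ell(s)|\le L(|s|)$, and $L(rr')\le L(r)L(r')$. We can now state our results.

\begin{thm}\label{thm-main}
{\rm(i)} There is a constant $C$, depending only on $d$ and $\kappa$, such that for all $n\ge1$, $\delta>0$ and $t>0$,
\begin{equation}\label{main}
\|\tau(\cdot,t)-\tau_n(\cdot,t)\|_\infty\le\Xi(\theta)\,\frac{Q}{\gamma_m\delta^{d-2}}\Big(\frac n\theta\Big)^{\beta}\Big(CM\,\varpi\Big(\frac n\theta\Big)\Big)^n,
\end{equation}
where $\Xi(\theta)=1+M^2\exp\big(-\theta/(CM\log(eM))\big)$.

{\rm(ii)} Let the source in \eqref{heat} be a pulse $p(t)g(x)$, where $p\in\mathcal C_c^\infty(\R)$ vanishes for $t\le0$ and has Laplace transform $\hat p$. Define $\tau_n$ by \eqref{taun}, with $\Phi_{jk}$ replaced by the inverse Laplace transform, in the variable $\sigma$ dual to $t$, of $\hat p(\sigma)s^j\ell(s)^kG_s$, $s=b_m\delta^2\sigma$. Then
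\[
\sup_{t>0}\|\tau(\cdot,t)-\tau_n(\cdot,t)\|_\infty\le C(d,\kappa,M,n,p)\,\frac{Q}{\gamma_m\delta^{d-2}}\,L(b_m\delta^2)\,\varpi(b_m\delta^2)^n .
\]
\end{thm}

For $t\ge t_0>0$ and $\delta\to0$, the remainder in \eqref{main} is $O(Q\delta^{2n}|\log\delta|^n)$ if $d=2$ and $O(Q\delta^{2n})$ if $d=3$. If $\epsilon_*$ is defined by $CM\varpi(\epsilon_*)=1/e$, the choice $n=\lfloor\epsilon_*\theta\rfloor\ge1$ gives the exponentially small remainder
\[
O\big(Q\delta^{2-d}e^{-\epsilon_*t/(b_m\delta^2)}\big).
\]

\begin{thm}\label{thm-sharp}
Let $d=2$, $n\ge1$ and $\bar\vr:=\int(\vr-1)\,dy$. For $|x-z|\le2\delta$ and $\theta\ge2$,
\[
\tau-\tau_n=-\frac{Q}{4\pi\gamma_m}(n+1)(n-1)!\Big(\frac{\bar\vr\log\theta}{4\pi\theta}\Big)^n+O\Big(\frac{Q}{\gamma_m}\frac{(\log\theta)^{n-1}}{\theta^n}\Big),
\]
with a constant depending only on $n$, $\kappa$ and $M$.
\end{thm}

Since $\bar\vr$ can equal $\pi(M-1)$, the powers of $\theta$, $\log\theta$ and $M$ in \eqref{main}, and the factorial growth in $n$, cannot be improved when $d=2$.

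We now specialize to the model of \cite{ARR}. Let $d=2$ and $D=z+\delta B$, where $B\subset\Omega_1$ is an open set of class $\mathcal C^{1,\alpha}$, not necessarily connected. Let $\gamma$, $c$, the permittivity $\eps$ and the permeability $\mu$ take constant values $\gamma_c,c_c,\eps_c,\mu_c$ in $D$. As in \cite{ARR}, we assume that $\Im\eps_c>0$, $\Im\mu_c>0$, and that $\eps$ and $\mu$ are positive constants $\eps_m,\mu_m$ outside $D$. The incident wave $u^i$ solves $(\Delta+k_m^2)u^i=0$ in $\R^2$, with $k_m=\omega\sqrt{\eps_m\mu_m}$, and
\begin{equation}\label{helm}
\nabla\cdot\frac1\eps\nabla u+\omega^2\mu u=0\ \mbox{ in }\R^2,\qquad u-u^i\ \mbox{outgoing},\qquad g=\frac{\omega}{2\pi}\Im(\eps)|u|^2 .
\end{equation}
Let $\nu$ be the outward normal to $\p D$, and let $\mathcal K_D^*$ be the Neumann--Poincar\'e operator, whose kernel is $(x-x')\cdot\nu(x)/(2\pi|x-x'|^2)$. Put
\[
\lambda_\gamma=\frac{\gamma_c+\gamma_m}{2(\gamma_c-\gamma_m)},\qquad N_D=\frac1{\gamma_c}G_0g,\qquad \mathcal E(x,t)=\frac1{4\pi}\int_{b_m|x|^2/4t}^\infty\frac{e^{-\xi}}{\xi}\,d\xi .
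\]

\begin{thm}\label{thm-plasmon}
In this model, for all $x\in\R^2$ and $t\ge2b_m\delta^2$,
\begin{multline}\label{formula}
\tau(x,t)=\frac1{\gamma_c}\int_D\mathcal E(x-x',t)g(x')\,dx'\\
-\int_{\p D}\mathcal E(x-x',t)\,(\lambda_\gamma I-\mathcal K_D^*)^{-1}\Big[\frac{\p N_D}{\p\nu}\Big](x')\,d\sigma(x')+O\Big(\frac{\delta^4}{t}\log\frac{t}{b_m\delta^2}\Big),
\end{multline}
the second term being absent if $\gamma_c=\gamma_m$. The constant depends only on the host, on $\omega$, $\kappa$, $M$, and on upper bounds for $\|u^i\|_{\mathcal C^1(\overline D)}$, $|\eps_c|$, $|\mu_c|$ and $1/\Im\mu_c$. It depends neither on $B$ nor on the distance to the plasmonic resonances.
\end{thm}

\begin{rmk}
Theorems \ref{thm-main} and \ref{thm-sharp} use no equation for the light. They apply equally to the Joule source $\frac\omega{2\pi}\Im(\eps)|E|^2$ of \cite{MS1,MS2}. The assumption $g\in L^2$ is only qualitative. Indeed, $\tau$ and $\tau_n$ depend continuously, as distributions, on $g\in L^1$, so \eqref{main} extends to such $g$ by density.
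\end{rmk}

From now on, $C$ denotes a constant which depends only on $d$ and $\kappa$, unless stated otherwise. All pairings $\langle\cdot,\cdot\rangle$ are bilinear.

\section{Preliminaries}\label{sec-prelim}

\subsection{Two spaces of sources}

Let $Y$ be the space of $h\in H^{-2}(\R^d)$ supported in $\overline\Omega_1$, with the norm of $H^{-2}$. A cutoff shows that
\begin{equation}\label{pair}
|\langle h,\phi\rangle|\le C\|h\|_Y\|\phi\|_{H^2(\Omega_2)}.
\end{equation}
Let $X$ be the Banach space of $h\in Y$ for which
\[
\|h\|_X:=\|h\|_Y+\|G_0h\|_{L^\infty(\Omega_3)}<\infty .
\]
The action of $A_j$, $B_j$ and $G_s$ on these spaces is described in Lemmas \ref{lem-A1} and \ref{lem-A2}. Two spaces are needed because $Q$ controls $h_{00}$ only in $Y$, whereas pointwise estimates require $X$. We shall see that one step of the recursion leads from $Y$ to $X$. The embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$, valid for $d\le3$, are used throughout.

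\subsection{Uniform estimates for the static problem}

The first lemma is Stampacchia's estimate \cite{St}. We give the proof to show that it requires no upper bound for $a$.

\begin{lem}\label{lem-St}
If $W\in H^1(\Omega_4)$ and $\nabla\cdot a\nabla W=F\in L^2(\Omega_4)$, then
\[
\|W\|_{L^\infty(\Omega_3)}\le C\big(\|F\|_{L^2(\Omega_4)}+\|W\|_{L^2(\Omega_4)}\big).
\]
\end{lem}

\begin{proof}
We may assume that $W$ is real and that the sum in parentheses equals $1$. As $\Delta W=F$ for $1<|y|<4$, interior $H^2$ regularity gives $|W|\le k_0$ near $\p\Omega_3$, with $k_0=C$. For $k\ge k_0$ let $S_k=\Omega_3\cap\{W>k\}$ and $\psi=(W-k)_+\in H^1_0(\Omega_3)$. Testing the equation with $\psi$ gives
\[
\kappa\|\nabla\psi\|_2^2\le\|\psi\|_6|S_k|^{1/3}.
\]
By the Sobolev inequality, $\|\psi\|_6\le K|S_k|^{1/3}$ with $K=K(d,\kappa)$. Hence $(k'-k)^6|S_{k'}|\le K^6|S_k|^2$ for $k'>k$. With $k_i=k_0+4|\Omega_3|^{1/6}K(1-2^{-i})$, induction yields $|S_{k_i}|\le64^{-i}|\Omega_3|$. Thus $W\le k_0+4|\Omega_3|^{1/6}K$ in $\Omega_3$. The same argument applies to $-W$.
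\end{proof}

\begin{lem}\label{lem-T}
The operators $T$ and $J$ have the following properties.
\begin{enumerate}
\item[(i)] $T1=0$, $\langle T\phi,1\rangle=0$ and $\langle T\phi,\phi'\rangle=\langle T\phi',\phi\rangle$. In particular, $\langle JF,1\rangle=\int F$.
\item[(ii)] Let $w,\phi\in H^1(\Omega_1)$ and $q=\nabla\cdot((a-1)\nabla w)$. If $w=\phi+G_0q$ in $\Omega_1$, then $q=T\phi$.
\item[(iii)] $\|T\phi\|_X\le C\|\phi\|_{H^2(\Omega_1)}$.
\item[(iv)] $\|JF\|_X\le C\|F\|_2$ and $\|JF\|_Y\le C\|F\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $q$ is the divergence of a compactly supported $L^2$ field, then $\nabla G_0q\in L^2(\R^d)$ by Plancherel's theorem. A harmonic function on $\R^d$ with gradient in $L^2$ is constant. We may therefore take $v=G_0T\phi$ in \eqref{static}.

(i) The first two identities follow from \eqref{static} and \eqref{TJ}. If $v'$ corresponds to $\phi'$, then \eqref{static} for $\phi'$, tested with $v$, gives
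\[
\langle T\phi,\phi'\rangle=-\int(a-1)\nabla\phi\cdot\nabla\phi'+\int a\nabla v\cdot\nabla v',
\]
which is symmetric.

(ii) The function $v=G_0q$ satisfies $\int\nabla v\cdot\nabla\psi=-\int(a-1)\nabla(\phi+v)\cdot\nabla\psi$ for $\psi\in\mathcal C_c^\infty$, and by density whenever $\nabla\psi\in L^2$. This is \eqref{static}, so $T\phi=-\Delta v=q$.

(iii) Take $\phi$ real and extend it, with comparable norm, to an element of $H^2(\R^d)$ supported in $\Omega_2$. For $W=\phi+G_0T\phi$, equation \eqref{static} reads
\begin{equation}\label{W}
\int a\nabla W\cdot\nabla\psi=\int\nabla\phi\cdot\nabla\psi .
\end{equation}
The choice $\psi=W$ gives $\|\nabla W\|_2\le\kappa^{-1}\|\nabla\phi\|_2$, so that $\|T\phi\|_Y\le C\|\nabla(W-\phi)\|_2\le C\|\phi\|_{H^2}$. By Lemma \ref{lem-A1}, $\|W\|_{L^2(\Omega_4)}\le C\|\phi\|_{H^2}$. Since $\nabla\cdot a\nabla W=\Delta\phi$, Lemma \ref{lem-St} bounds $W$, and hence $G_0T\phi$, in $L^\infty(\Omega_3)$.

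(iv) The first bound follows from (iii), since $G_0:L^2(\Omega_1)\to H^2(\Omega_3)$ is bounded. For $\phi\in\mathcal C_c^\infty(\R^d)$, (i) and (iii) give
\[
|\langle JF,\phi\rangle|=\Big|\int F\,(\phi+G_0T\phi)\Big|\le C\|F\|_1\|\phi\|_{H^2},
\]
which is the second bound.
\end{proof}

\begin{lem}\label{lem-h}
There is $C_0=C_0(d,\kappa)\ge1$ such that, for every $j\ge1$,
\[
\|P_j\|_{Y\to X}+\|R_j\|_{Y\to X}\le\tfrac12C_0M,\qquad \sum_{k=0}^j\|h_{jk}\|_X\le(C_0M)^jQ .
\]
\end{lem}

\begin{proof}
Since $|\vr-1|\le M$, Lemmas \ref{lem-T} and \ref{lem-A1} bound the first sum by $C_1M$, with $C_1$ independent of $j$. Let $\eta_0=\|h_{00}\|_Y\le CQ$ and $\eta_j=\sum_k\|h_{jk}\|_X$ for $j\ge1$. By \eqref{rec}, $\eta_j\le C_1M\sum_{i<j}\eta_i$. Hence $\sum_{i\le j}\eta_i\le(1+C_1M)^j\eta_0$, and it suffices to take $C_0$ large.
\end{proof}

\section{Heat generation}\label{sec-heat}

\subsection{Small volume expansion in the Laplace domain}

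\subsubsection{An equation for the equivalent source}

The operator $\mathcal A=-\vr^{-1}\nabla\cdot a\nabla$, with form domain $H^1(\R^d)$, is self-adjoint and nonnegative in $L^2(\vr\,dy)$. For $s\notin(-\infty,0]$ let $w(s)=(s+\mathcal A)^{-1}(f/\vr)$, so that $s\vr w-\nabla\cdot a\nabla w=f$. By the spectral theorem, the solution of \eqref{scaled} is
\begin{equation}\label{inv}
U(\cdot,\theta)=\frac1{2\pi i}\int_\Gamma e^{s\theta}w(s)\frac{ds}s .
\end{equation}
Set $h(s)=(s-\Delta)w(s)$. Then $w=G_sh$ and $h=F+q\in Y$, where
\[
F=f-s(\vr-1)w,\qquad q=\nabla\cdot((a-1)\nabla w).
\]
We have $w=\phi+G_0q$ with $\phi=G_0F+(G_s-G_0)h$. Lemma \ref{lem-T}(ii) gives $q=T\phi$, and therefore
\begin{equation}\label{LS}
h=Jf+\mathcal R(s)h,\qquad \mathcal R(s):=T(G_s-G_0)-sJ(\vr-1)G_s .
\end{equation}
We insert \eqref{Gs}. The term $\ell TA_0$ vanishes because $T1=0$, and we are left with
\begin{equation}\label{Rs}
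\mathcal R(s)=\sum_{j\ge1}s^j\big(\ell(s)P_j+R_j\big).
\end{equation}

\subsubsection{Estimates of the remainder at all frequencies}

Let $\zeta(r)=2C_0M\varpi(r)$ and define $r_0$ by $\zeta(r_0)=1$. Then $1/r_0=2C_0ML(r_0)$, so $r_0\le1/(2M)$. Since $L(r)\le2r^{-1/2}$ for $r\le1$, we also have $r_0^{-1/2}\le4C_0M$. Consequently,
\begin{equation}\label{r0}
L(r_0)\le C\log(eM),\qquad 2M\le1/r_0\le CM\log(eM).
\end{equation}
For $n\ge1$ define
\[
e_n(s)=h(s)-\sum_{0\le k\le j<n}s^j\ell(s)^kh_{jk},\qquad Z_n(s)=G_se_n(s).
\]

\begin{prop}\label{prop}
For $0<r\le r_0$, $Z_n$ has limits $Z_n(-r\pm i0)$ in the sense of distributions. Moreover,
\begin{align}
\|Z_n(s)\|_\infty&\le CL(|s|)\,\zeta(|s|)^nQ,&&0<|s|\le r_0,\ |\arg s|\le\pi,\label{low}\\
\|Z_n(-r+i0)-Z_n(-r-i0)\|_\infty&\le Cr^\beta\zeta(r)^nQ,&&0<r\le r_0,\label{jump}\\
\|Z_n(s)\|_\infty&\le Cr_0^{-1}L(r_0)\,\zeta(|s|)^nQ,&&s\in\Sigma,\ |s|\ge r_0 .\label{high}
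\end{align}
\end{prop}

\begin{proof}
We treat the three estimates in turn.

\medskip\noindent\textbf{Step 1.} Low frequencies. Let $|s|\le r_0$. By \eqref{Rs} and Lemma \ref{lem-h}, $\|\mathcal R(s)\|_{Y\to Y}\le C_0M\varpi(|s|)\le\frac12$, so \eqref{LS} has only one solution in $Y$. The series $\sum_{j,k}s^j\ell^kh_{jk}$ converges absolutely by Lemma \ref{lem-h}, and it solves \eqref{LS} by \eqref{rec}. Hence
\begin{equation}\label{Zseries}
Z_n(s)=\sum_{j\ge n}\sum_{k=0}^js^j\ell(s)^kG_sh_{jk}.
\end{equation}
By Lemma \ref{lem-A2}(i), the terms of index $j$ have total $L^\infty$ norm at most $CL(|s|)(\zeta(|s|)/2)^jQ$. This proves \eqref{low} and the continuity of $Z_n$, as a distribution, up to both sides of the cut.

\medskip\noindent\textbf{Step 2.} The jump. Let brackets denote the jump at $s=-r$, and let the subscripts $\pm$ denote the two limits. We have $|[\ell]|\le r^\beta$, hence $|[\ell^k]|\le kL(r)^{k-1}r^\beta$. From $[\ell^kG_s]=[\ell^k]G_++\ell_-^k[G_s]$ and Lemma \ref{lem-A2}(i), (ii) we get
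\[
\|[\ell^kG_s]h_{jk}\|_\infty\le C(k+1)L(r)^kr^\beta\|h_{jk}\|_X .
\]
The jump of \eqref{Zseries} is thus at most $Cr^\beta Q\sum_{j\ge n}(j+1)2^{-j}\zeta(r)^j$. As $\zeta(r)\le1$, this proves \eqref{jump}.

\medskip\noindent\textbf{Step 3.} High frequencies. Let $s\in\Sigma$ and $|s|\ge r_0$. We first estimate $w$ by duality. Given $\psi\in L^2(\R^d)$, let $W=(s+\mathcal A)^{-1}(\psi/\vr)$. The resolvent has norm at most $\sqrt2/|s|$ in $L^2(\vr\,dy)$, so
\[
\|W\|_2\le Cr_0^{-1}\|\psi\|_2,\qquad \|\nabla\cdot a\nabla W\|_2=\|s\vr W-\psi\|_2\le C\sqrt M\|\psi\|_2 .
\]
Lemma \ref{lem-St} and \eqref{r0} give $\|W\|_{L^\infty(\Omega_1)}\le Cr_0^{-1}\|\psi\|_2$. Since $\int w\psi=\int fW$, it follows that
\[
\|w\|_2\le Cr_0^{-1}Q .
\]
Next, $\|h\|_Y\le C(1+|s|)\|w\|_2$. The function $(G_s-G_0)h=w-G_0h$ has Laplacian $sw$. By Lemma \ref{lem-A1} and interior regularity, its norm in $H^2(\Omega_1)$ is at most $C(1+|s|)\|w\|_2$. Now \eqref{LS}, Lemma \ref{lem-T} and the inequality $\zeta(|s|)\ge1$ give
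\[
\|e_1\|_X=\|\mathcal R(s)h\|_X\le C(1+M|s|)\|w\|_2\le Cr_0^{-1}\zeta(|s|)Q .
\]
By Lemma \ref{lem-h}, $\|e_n-e_1\|_X\le\sum_{1\le j<n}(\zeta(|s|)/2)^jQ\le\zeta(|s|)^nQ$. We obtain \eqref{high} from Lemma \ref{lem-A2}(i), since $L(\min(|s|,1))\le2L(r_0)$.
\end{proof}

\subsection{Small volume expansion of the temperature}

\subsubsection{Proof of Theorem \ref{thm-main}}

\noindent\textbf{Step 1.} Deformation of the contour. The integral \eqref{Phi} converges in $L^1(\R^d)$, because $\|G_s\|_1\le C/|s|$ in $\Sigma$. Hence, by \eqref{inv},
\[
U-U_n=\frac1{2\pi i}\int_\Gamma e^{s\theta}Z_n(s)\frac{ds}s .
\]
We pair this identity with $\psi\in\mathcal C_c^\infty(\R^d)$, $\|\psi\|_1=1$. The integrand is then a scalar function, holomorphic off $(-\infty,0]$. We deform $\Gamma$ into the union of the two sides of $[-r_0,0]$, the two arcs $|s|=r_0$, $3\pi/4\le|\arg s|\le\pi$, and the two rays $|\arg s|=3\pi/4$, $|s|\ge r_0$. By \eqref{low}, a small circle around the origin contributes nothing in the limit.

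On the cut we use \eqref{jump}. On the arcs and rays, $\Re s\le-|s|/\sqrt2$, so $|e^{s\theta}|\le e^{-r_0\theta/5}e^{-|s|\theta/2}$. There, \eqref{low}, \eqref{high} and \eqref{r0} give
\[
\|Z_n(s)\|_\infty\le Cr_0^{-1-\beta}L(r_0)|s|^\beta\zeta(|s|)^nQ\le CM^2|s|^\beta\zeta(|s|)^nQ .
\]
With $\Psi(r)=e^{-r\theta/2}r^\beta\zeta(r)^n$, taking the supremum over $\psi$ yields
\begin{equation}\label{step1}
\|U-U_n\|_\infty\le CQ\big(1+M^2e^{-r_0\theta/5}\big)\Big(\sup_{r>0}\Psi(r)+\int_0^\infty\Psi(r)\frac{dr}r\Big).
\end{equation}

\medskip\noindent\textbf{Step 2.} Dependence on $n$. Put $r=n\xi/\theta$. We have $\varpi(r)\le\varpi(n/\theta)\varpi(\xi)$, and $e^{-\xi/2}\varpi(\xi)$ is bounded. Therefore
\[
\Psi(r)\le\Big(\frac n\theta\Big)^\beta\zeta\Big(\frac n\theta\Big)^n\xi^\beta\big(e^{-\xi/2}\varpi(\xi)\big)^n\le C^{n-1}\Big(\frac n\theta\Big)^\beta\zeta\Big(\frac n\theta\Big)^n\xi^\beta e^{-\xi/2}\varpi(\xi).
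\]
The function $\xi^\beta e^{-\xi/2}\varpi(\xi)$ is bounded, and it is integrable against $d\xi/\xi$. Together with \eqref{step1} and \eqref{r0}, this proves (i).

\medskip\noindent\textbf{Step 3.} Pulses. In this step $C$ may also depend on $M$ and $n$. The Laplace transform of $U$ with respect to $t$ is now $\hat p(\sigma)w(b_m\delta^2\sigma)$, and $\hat p$ decays faster than any power in $\Re\sigma\ge0$. So, for every $\sigma_0>0$,
\[
U-U_n=\frac1{2\pi i}\int_{\Re\sigma=\sigma_0}e^{\sigma t}\hat p(\sigma)Z_n(b_m\delta^2\sigma)\,d\sigma .
\]
By \eqref{low} and \eqref{high},
\[
\|Z_n(b_m\delta^2\sigma)\|_\infty\le CQ\,L(b_m\delta^2)\varpi(b_m\delta^2)^n\,L(|\sigma|)\varpi(|\sigma|)^n .
\]
The function $L\varpi^n$ is bounded near $0$ and grows polynomially. Choosing $\sigma_0=\min(1,1/t)$ proves (ii). \qed

\begin{rmk}
The estimates hold at every point, in particular on $\p D$. Indeed, by De Giorgi's theorem, an $H^1_{loc}$ function $W$ with $\nabla\cdot a\nabla W\in L^2_{loc}$ is continuous when $d\le3$ \cite{St}. This applies to $U(\cdot,\theta)$ and, by \eqref{W}, shows that each $G_0h_{jk}$ is continuous. So are $G_sh_{jk}$ and, by Lemma \ref{lem-A2}(i), $U_n(\cdot,\theta)$.
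\end{rmk}

\subsubsection{Proof of Theorem \ref{thm-sharp}}

Here the constants depend on $n$, $\kappa$ and $M$. Let
\[
I_k(\theta)=\frac1{2\pi i}\int_\Gamma e^{s\theta}s^{n-1}\ell(s)^k\,ds .
\]
We apply \eqref{main} with $n+1$ in place of $n$. To the terms $\Phi_{nk}*h_{nk}$ we apply Lemma \ref{lem-A2}(iii), with a contour $\Gamma$ of radius $1/\theta$. This gives, in $\Omega_3$,
\begin{equation}\label{nth}
U-U_n=\sum_{k=0}^n\big(I_{k+1}(\theta)\langle h_{nk},1\rangle+I_k(\theta)G_0h_{nk}\big)+O\Big(Q\Big(\frac{\log\theta}{\theta}\Big)^{n+1}\Big).
\end{equation}
Since $\ell(s/\theta)=\ell(s)+\frac1{4\pi}\log\theta$, we have
\[
I_k(\theta)=\theta^{-n}\sum_{l=0}^k\binom kl\Big(\frac{\log\theta}{4\pi}\Big)^{k-l}I_l(1).
\]
Collapsing $\Gamma$ onto the negative axis gives $I_0(1)=0$ and $I_1(1)=(-1)^{n-1}(n-1)!/(4\pi)$. Thus $I_k(\theta)=O(\theta^{-n}(\log\theta)^{n-1})$ for $k\le n$, while
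\[
I_{n+1}(\theta)=(n+1)\frac{(-1)^{n-1}(n-1)!}{4\pi}\Big(\frac{\log\theta}{4\pi\theta}\Big)^n+O\big(\theta^{-n}(\log\theta)^{n-1}\big).
\]
By \eqref{rec}, $h_{nn}=P_1^nh_{00}$. By Lemma \ref{lem-T}(i), $\langle P_1h,1\rangle=-\bar\vr\langle h,1\rangle$ and $\langle h_{00},1\rangle=Q$. Hence $\langle h_{nn},1\rangle=(-\bar\vr)^nQ$. The theorem follows from \eqref{nth} and Lemma \ref{lem-h}. \qed

\subsection{Temperature elevation through the plasmonic resonances}

In this subsection we prove Theorem \ref{thm-plasmon}.

\medskip\noindent\textbf{Step 1.} We identify $\tau_1$. By \eqref{W}, $w_0:=G_0h_{00}$ solves $-\nabla\cdot a\nabla w_0=f$. Let $a_c=\gamma_c/\gamma_m$. If $a_c=1$, then $h_{00}=f$. Otherwise, let $N=G_0f/a_c$ and $\mathcal S_B[\varphi]=-G_0(\varphi\,d\sigma)$. We recall from \cite[Chapter 2]{AK} that $\p_\nu\mathcal S_B[\varphi]|_\pm=(\pm\frac12I+\mathcal K_B^*)[\varphi]$, and that $\lambda I-\mathcal K_B^*$ is invertible on $L^2(\p B)$ for real $|\lambda|>\frac12$. With
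\[
\varphi=(\lambda_\gamma I-\mathcal K_B^*)^{-1}[\p_\nu N],
\]
the function $\tilde w=N+\mathcal S_B[\varphi]$ satisfies $\p_\nu\tilde w|_+=a_c\p_\nu\tilde w|_-$. It therefore solves the same equation as $w_0$. At infinity each of the two functions is a multiple of $\log|y|$ up to $O(1/|y|)$, and the multiple is fixed by the total flux $Q$. By the maximum principle they coincide. Hence
\[
h_{00}=f/a_c-\varphi\,d\sigma .
\]
Since $\Phi_{00}(y,\theta)=\mathcal E(\delta y,t)$, the two explicit terms of \eqref{formula} add up to $\tau_1$.

\medskip\noindent\textbf{Step 2.} We bound $Q$. We use the fact that absorption cannot exceed extinction, as in the shape-independent bounds of Miller et al.\ \cite{Miller}. Let $\alpha_\eps=\eps_m/\eps_c-1$ and $\alpha_\mu=k_m^2(\mu_c/\mu_m-1)$, so that $\Im\alpha_\eps<0<\Im\alpha_\mu$. The scattered field $u^s=u-u^i$ solves
\begin{equation}\label{us}
(\Delta+k_m^2)u^s=-\alpha_\eps\nabla\cdot(\chi_D\nabla u)-\alpha_\mu\chi_Du .
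\end{equation}
Multiply by $\overline{u^s}$ and integrate over a large disk. The boundary term has nonnegative imaginary part because $u^s$ is outgoing. Thus
\[
\Im\Big(\alpha_\eps\int_D\nabla u\cdot\nabla\overline{u^s}-\alpha_\mu\int_Du\,\overline{u^s}\Big)\ge0 .
\]
With all norms taken in $L^2(D)$, this implies
\[
|\Im\alpha_\eps|\,\|\nabla u\|^2+\Im\alpha_\mu\|u\|^2\le|\alpha_\eps|\,\|\nabla u\|\,\|\nabla u^i\|+|\alpha_\mu|\,\|u\|\,\|u^i\| ,
\]
and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{opt}
|\Im\alpha_\eps|\,\|\nabla u\|^2+\Im\alpha_\mu\|u\|^2\le\frac{|\eps_c-\eps_m|^2}{\eps_m\Im\eps_c}\|\nabla u^i\|^2+\frac{|\alpha_\mu|^2}{\Im\alpha_\mu}\|u^i\|^2 .
\end{equation}
Multiplying by $\Im\eps_c$, we find that $Q=\frac{\omega}{2\pi}\Im\eps_c\|u\|^2=O(\delta^2)$, with a constant of the kind stated in the theorem. Now \eqref{formula} follows from \eqref{main} with $n=1$. \qed

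\subsection{Temperature elevation on the particles and away from them}

Let $d=2$. The function $\Phi_{00}(y,\theta)-G_0(y)-\frac1{4\pi}(\log4\theta-\gamma_e)$ is an entire function of $|y|^2/\theta$ which vanishes at the origin. By \eqref{pair}, the bound $\|h_{00}\|_Y\le CQ$ and \eqref{main},
\begin{equation}\label{near}
\gamma_m\tau(x,t)=\frac{Q}{4\pi}\Big(\log\frac{4t}{b_m\delta^2}-\gamma_e\Big)+w_0(y)+O\Big(Q\frac{\log\theta}\theta\Big),\qquad|y|\le2,\ \theta\ge2 .
\end{equation}
The constant depends only on $\kappa$ and $M$, and $w_0=G_0Jf$ does not involve the heat capacities. This allows a comparison with \cite{ARR}.

\begin{prop}\label{prop-ARR}
In the model \eqref{helm}, fix $B$, $t>0$, an incident wave with $u^i(z)\ne0$, and all the material constants except $c_m$. Let $\tau$ and $\tau'$ correspond to two values $c_m$ and $c_m'$. Then, uniformly on $\p D$ as $\delta\to0$,
\[
\tau-\tau'=\frac{\omega\,\Im\eps_c\,|u^i(z)|^2|B|}{8\pi^2\gamma_m}\,\delta^2\log\frac{c_m'}{c_m}+O(\delta^3).
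\]
\end{prop}

\begin{proof}
By \eqref{near}, $\tau-\tau'=\frac{Q}{4\pi\gamma_m}\log(c_m'/c_m)+O(Q\delta^2|\log\delta|)$. By \eqref{opt}, $\|u\|_{H^1(D)}=O(\delta)$. The outgoing fundamental solution and its gradient have $L^1$ norms $O(\delta)$ on the disk of radius $2\delta$. Hence \eqref{us} and Young's inequality give $\|u^s\|_{L^2(D)}=O(\delta^2)$. It follows that $Q=\frac{\omega}{2\pi}\Im\eps_c|u^i(z)|^2|B|\delta^2+O(\delta^3)$.
\end{proof}

The explicit terms in \cite[Theorem 2.2]{ARR} do not depend on $c_m$. By Proposition \ref{prop-ARR}, their error can be $o(\delta^2)$ for at most one value of $c_m$, so the remainder stated there does not hold in general. Formula \eqref{formula} has the same structure, but it uses the heat kernel of the host instead of that of the particle.

Away from the particles, for $d=2$ or $3$, we have $|\p^\alpha\Phi_{00}(y,\theta)|\le C|y|^{2-d-|\alpha|}$ for $1\le|\alpha|\le3$, as one sees by integrating the derivatives of the heat kernel in time. Applying \eqref{pair} to $h_{00}$ and $\Phi_{00}(y-\cdot,\theta)-\Phi_{00}(y,\theta)$ gives
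\[
\Big|\tau_1(x,t)-\frac{Q}{\gamma_m}\Phi_{00}\Big(x-z,\frac t{b_m}\Big)\Big|\le\frac{CQ\delta}{\gamma_m|x-z|^{d-1}},\qquad|x-z|\ge3\delta .
\]
Thus the case $n=1$ of Theorem \ref{thm-main} already extends the point-source approximation of \cite{MS1,MS2} to all shapes and to all conductivities allowed by \eqref{hyp}.

\subsection{Temperature elevation for close-to-touching particles}

When two highly conducting particles approach each other, $\lambda_\gamma$ and some eigenvalues of $\mathcal K_D^*$ are all close to $\frac12$. It is suggested in \cite[Section 4.4]{ARR} that the boundary term may then become large, and the question is left for a finer analysis. Lemmas \ref{lem-T}(iv) and \ref{lem-A1} show that, for $d=2$,
\[
\|w_0\|_{L^\infty(\Omega_2)}\le C\delta\|g\|_2,\qquad \|w_0\|_{L^2(\Omega_2)}\le CQ ,
\]
whatever the gap, the order of contact and the ratio $\gamma_c/\gamma_m\ge\kappa$. By \eqref{near}, the deviation of $\gamma_m\tau$ from $\frac Q{4\pi}\log\theta$ obeys the same two bounds for $\theta\ge2$, with $C=C(\kappa,M)$. The near-singularity of $\lambda_\gamma I-\mathcal K_D^*$ therefore causes no blow-up of the temperature. An unbounded enhancement can only come from the source $g$.

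\section{Concluding remarks}

We have obtained a complete expansion of the temperature generated by a small cluster, with a remainder that is uniform in its geometry, in large conductivities and in the distribution of the absorbed power. For a source switched on abruptly, \eqref{main} is valid at all times but is not small in the initial layer $t\lesssim b_m\delta^2$, where \eqref{scaled} contains no small parameter. For smooth pulses the expansion is uniform in time. We have not treated particles spread over a macroscopic region, as in \cite{CMS}. Equation \eqref{LS} becomes a multiple scattering system in that case and may serve as a starting point.

\appendix
\section{Asymptotic analysis of the free-space potentials}\label{app}

The constants in this appendix depend only on $d$.

\begin{lem}\label{lem-A1}
For $h\in Y$ we have $\|G_0h\|_{L^2(\Omega_4)}\le C\|h\|_Y$ and, for $j\ge0$,
\[
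\|A_jh\|_{H^2(\Omega_3)}+\|B_{j+1}h\|_{H^2(\Omega_3)}\le\frac{C^{j+1}}{j!}\|h\|_Y .
\]
Moreover, with convergence in $H^2(\Omega_3)$,
\begin{equation}\label{Gsh}
(G_s-G_0)h=\ell(s)\langle h,1\rangle+\sum_{j\ge1}s^j\big(\ell(s)A_jh+B_jh\big).
\end{equation}
\end{lem}

\begin{proof}
A direct computation gives $\Delta B_j=B_{j-1}$ for $j\ge1$. Hence $\Delta^{j+1}B_jh=-h\in H^{-2}$, and $B_jh\in H^{2j}_{loc}$ by elliptic regularity. The closed graph theorem gives the bounds for $B_0$, $B_1$ and $B_2$. The kernels $A_j$, $j\ge0$, and $B_j$, $j\ge3$, belong to $\mathcal C^4(\overline\Omega_5)$ with norms at most $C^{j+1}/j!$. Their bounds follow from \eqref{pair}. The same estimate shows that the tail of \eqref{Gs} converges in $\mathcal C^4(\overline\Omega_5)$, which justifies \eqref{Gsh}.
\end{proof}

In the next lemma, $\arg s=\pm\pi$ refers to the limits on the two sides of the cut.

\begin{lem}\label{lem-A2}
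Let $h\in X$.
\begin{enumerate}
\item[(i)] If $s\in\Sigma$, or if $0<|s|\le1$ and $|\arg s|\le\pi$, then $\|G_sh\|_\infty\le CL(\min(|s|,1))\|h\|_X$.
\item[(ii)] If $0<r\le1$, then $\|(G_{-r+i0}-G_{-r-i0})h\|_\infty\le Cr^\beta\|h\|_Y$.
\item[(iii)] If $s\in\Sigma$, then $\|G_sh-\ell(s)\langle h,1\rangle-G_0h\|_{L^\infty(\Omega_3)}\le C\varpi(|s|)\|h\|_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $|s|\le1$. In $\Omega_3$ the bound follows from \eqref{Gsh}. Outside $\Omega_3$ it follows from \eqref{pair} and the estimate
\[
|\p^\alpha G_s(y)|\le CL(|s|),\qquad|y|\ge1,\ |\alpha|\le2 .
\]
This estimate is immediate for $d=3$. For $d=2$ it results from the standard bounds $|K_0(\xi)|\le C(1+\log_+(1/|\xi|))$ and $|K_0^{(l)}(\xi)|\le C(1+|\xi|^{-l})$, $l=1,2$, in $\Re\xi\ge0$.

For $s\in\Sigma$ we have $\Re\sqrt s\ge|s|^{1/2}\cos(3\pi/8)$, so $\|G_s\|_1\le C/|s|$ by scaling. When $|s|\ge1$, the identity $G_sh=G_1h+(1-s)G_sG_1h$ reduces the claim to the case $s=1$.

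(ii) By \eqref{Gs}, the jump of $G_s$ is the jump of $\ell$, whose modulus is at most $r^\beta$, times $\sum_j(-r)^jA_j(y)$. This sum equals $J_0(\sqrt r|y|)$ if $d=2$ and $\sin(\sqrt r|y|)/(\sqrt r|y|)$ if $d=3$. In both cases it is the mean of $e^{i\sqrt r\,\xi\cdot y}$ over $|\xi|=1$, so it is bounded by $1$ together with all its derivatives. We conclude by \eqref{pair}.

(iii) For $|s|\le1$ this follows from \eqref{Gsh}. For $|s|\ge1$, each of the three terms is at most $CL(|s|)\|h\|_X$, by (i).
\end{proof}

\end{document}
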